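# A short proof of the Takasaki–Nakatsu theorem on $q$-difference Kac–Schwarz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takasaki and Nakatsu proved that the one-leg open string amplitudes of strip geometries and of the closed topological vertex generate KP tau functions. They also found explicit admissible bases, $q$-difference Kac–Schwarz operators and quantum mirror curves. We derive all of these results from the gluing rules of the topological vertex, using only textbook facts on Schur functions and Sato's description of tau functions. The one difficult sum is evaluated by Cauchy's determinant.

## 1. Introduction

### Known results

The theorem in question is the content of [TN2, Theorems 3.2, 3.4, 3.6, 3.7, 3.9, 4.1 and 4.3]. The proof there starts from previously computed amplitudes and writes them as matrix elements on the fermionic Fock space. It then translates the Fock space operators into operators on Laurent series and computes the Kac–Schwarz operators case by case.

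For strips, the amplitudes go back to Iqbal and Kashani-Poor [IKP]. The KP property and the quantum curve for vertical legs were obtained without fermions in [T].

The hard input is the amplitude of the closed topological vertex [TN1, Theorem 1]. Its proof has three stages:

1. Infinite products are converted into operators of a quantum torus algebra.
2. Three "shift symmetry" identities from the theory of melting crystals are applied.
3. The result is rewritten by means of the two-leg cyclic symmetry of the vertex.

Other work gives parts of the theorem by other routes. The KP property for all tree diagrams follows from the proof of the ADKMV conjecture [WYZ] and fermionic gluing [DZ], but the explicit operators still require evaluating the gluing sums. Hu and Shende [HS] obtain skein-valued mirror curves for strips. Cheng and Sułkowski [CS] compute refined single-brane amplitudes by geometric transitions. I know of no proof of the full theorem simpler than [TN1] followed by [TN2].

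### What is new

The contribution is the proof. It uses no Fock space, no quantum torus algebra, no shift symmetries, no cyclic symmetry and no previously computed amplitude. It has three ingredients.

- One summation rule, (8) below, performs every gluing.
- One lemma, proved by Cauchy's determinant, brings the closed topological vertex within reach of that rule. It replaces stages 1–3 above.
- One Jacobi–Trudi determinant and one conjugation give the Grassmannian point and the operators for all legs at once.

The main new step is the second. The identity in the lemma is itself known. Up to conventions it is derived in [T, §3.3] from cyclic symmetry, and [CNO] treats a Macdonald version. I have not found in the literature either the proof given here or this use of the identity. The idea of recognizing such products as Cauchy determinants occurs in work on isomonodromic tau functions [GM, GL].

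The strip calculation is a compact form of the nested Cauchy sums of [IKP]. The passage from content products to generating operators follows ideas of [OS, ALS].

Sections 3–6 contain the complete proof. Section 7 only matches the result with the notation of [TN1, TN2].

## 2. The theorem

### Notation

Fix a complex number $q$ with $0<|q|<1$, and fix $q^{1/2}$. The Kähler parameters $Q_n$ are formal variables, and $\mathbb K$ is the fraction field of the ring of complex power series in them. Put $D=x\,d/dx$.

For a partition $\lambda$, let $\lambda'$ be its conjugate. For a function $r$ of the variable $y$, put
$$\langle r\rangle_\lambda=\prod_{(i,j)\in\lambda}r(q^{j-i}).$$
With $\kappa(\lambda)=2\sum_{(i,j)\in\lambda}(j-i)$, we have $\langle y\rangle_\lambda=q^{\kappa(\lambda)/2}$.

Square brackets denote plethystic substitution. The power sum $p_k[X]$ is obtained from the expression $X$ by raising every variable, including $q^{1/2}$, to the $k$th power. Put
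$$\Omega[X]=\exp\sum_{k\ge1}\frac{p_k[X]}k .$$
Then $\Omega[X+Y]=\Omega[X]\Omega[Y]$, and $\Omega[a]=(1-a)^{-1}$ for a monomial $a$. Finally, put
$$u_\lambda=\sum_{i\ge1}q^{\,i-1/2-\lambda_i},\qquad u=u_\varnothing=\frac{q^{1/2}}{1-q}.$$
These are the alphabets usually written $q^{-\lambda-\rho}$ and $q^{-\rho}$. All sums over partitions below converge as formal power series.

### The amplitudes

We use the gluing rules of [AKMV] in the conventions of [TN1, §2]. The vertex is
$$C_{\lambda\mu\nu}=q^{\kappa(\mu)/2}\,s_{\nu'}[u]\sum_\eta s_{\lambda'/\eta}[u_\nu]\,s_{\mu/\eta}[u_{\nu'}].$$

A **strip** is a chain of $N$ vertices. The $n$th vertex has a vertical leg, which carries a partition $\beta_n$ and points up ($\sigma_n=1$) or down ($\sigma_n=-1$). The left and right end legs carry $\alpha_0$ and $\alpha_N$. With $\gamma_0=\alpha_0'$ and $\gamma_N=\alpha_N$, the amplitude is
$$Z^{\alpha_0\alpha_N}_{\beta_1\cdots\beta_N}=\sum_{\gamma_1,\dots,\gamma_{N-1}}\ \prod_{n=1}^N C^{(n)}\ \prod_{n=1}^{N-1}(\sigma_n\sigma_{n+1}Q_n)^{|\gamma_n|}\,q^{-(\sigma_n+\sigma_{n+1})\kappa(\gamma_n)/4}.\tag{1}$$
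Here $C^{(n)}=C_{\gamma_{n-1}'\gamma_n\beta_n}$ if $\sigma_n=1$, and $C^{(n)}=C_{\gamma_n\gamma_{n-1}'\beta_n}$ if $\sigma_n=-1$. The last product consists of the usual edge weights, with framing numbers $(\sigma_n+\sigma_{n+1})/2$. We write $Q_{mn}=Q_m\cdots Q_{n-1}$ and $Q_{nn}=1$.

The **closed topological vertex** is obtained from the strip with signs $(-,+,-)$ by gluing one more vertex to its middle leg:
$$Z^{\rm ctv}_{\beta_1\beta_2}=\sum_\mu Z^{\varnothing\varnothing}_{\beta_1\mu\beta_2}\,(-Q_3)^{|\mu|}\,C_{\mu'\varnothing\varnothing}.\tag{2}$$

Fix any leg of a strip, or one of the two legs in (2). Let $Z_\lambda$ be the amplitude with $\lambda'$ on that leg and $\varnothing$ on all the others. Put
$$\tau(\mathbf x)=\sum_\lambda\frac{Z_\lambda}{Z_\varnothing}\,s_\lambda(\mathbf x),\qquad \Psi(x)=\sum_{k\ge0}\frac{Z_{(k)}}{Z_\varnothing}\,x^k .$$

### The Sato Grassmannian

An *admissible basis* is a sequence $\Phi_j=\phi_jx^{-j}+(\text{higher powers})$, $j\ge0$, in $\mathbb K((x))$, with all $\phi_j\ne0$. Its span $W$ is a point of the big cell of the Sato Grassmannian. The Plücker coordinates of $W$ are
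$$\pi_\lambda=\det\Big(\phi_{j-1}^{-1}\,[x^{\lambda_i-i+1}]\,\Phi_{j-1}\Big)_{i,j=1}^{\ell(\lambda)},\tag{3}$$
where $[x^k]$ extracts a coefficient. The tau function of $W$ is $\sum_\lambda\pi_\lambda s_\lambda(\mathbf x)$. By Sato's theorem it solves the KP hierarchy in the times $t_k=p_k(\mathbf x)/k$ [SS, MJD].

### Statement

Attach to each leg a sign $\epsilon$, a polynomial $P$ and a rational function $r(y)$ as follows.

| Leg | $\epsilon$ | $P$ | $r(y)$ |
|---|---|---|---|
| strip, $n$th vertical | $1$ | $1$ | $R_n(y)$ |
| strip, left end | $\sigma_1$ | $\sum_n\sigma_nQ_{1n}$ | $y^{(\sigma_1-1)/2}$ |
| strip, right end | $-\sigma_N$ | $-\sum_n\sigma_nQ_{nN}$ | $y^{-(\sigma_N+1)/2}$ |
| closed vertex, first | $1$ | $1-Q_1+Q_1Q_3-Q_1Q_2Q_3$ | $(1-Q_1Q_2y)^{-1}$ |
| closed vertex, second | $-1$ | $-1+Q_2-Q_2Q_3+Q_1Q_2Q_3$ | $(y-Q_1Q_2)^{-1}$ |

Here
$$R_n(y)=\prod_{m<n}(1-Q_{mn}y^{\sigma_n})^{-\sigma_m\sigma_n}\prod_{m>n}(1-Q_{nm}y^{-\sigma_n})^{-\sigma_m\sigma_n}.$$

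Write $P=\sum_a e_aP_a$ with monomials $P_a$ and signs $e_a$, and put
$$f(z)=\prod_a(1-\epsilon P_az)^{e_a},\qquad F(x)=\prod_{i\ge1}f(q^{i-1/2}x)^{-1}=\sum_{k\ge0}b_kx^k .$$
Choose nonzero $h_k\in\mathbb K$, for $k\in\mathbb Z$, with $h_{k+1}=r(q^k)h_k$. They are unique up to a common factor. Define invertible operators on $\mathbb K((x))$ by
$$Hx^k=h_kx^k,\qquad G=H\circ F(x),\qquad \xi=x\,r(q^D).$$

**Theorem.** *For each leg in the table the following hold.*

**(a)** *The normalized amplitudes are* $\;Z_\lambda/Z_\varnothing=\langle\epsilon r\rangle_\lambda\,s_\lambda[Pu]$.

**(b)** *The series $\tau$ is the KP tau function of the point $W$ with admissible basis*
$$\Phi_j=Gx^{-j}=h_{-j}\sum_{k\ge0}b_k\prod_{l=0}^{k-1}r(q^{\,l-j})\;x^{k-j}.$$
*Moreover $\Phi_0=h_0\Psi$.*

**(c)** *The operators $A=Gq^{-D}G^{-1}$ and $B=Gx^{-1}G^{-1}$ are*
$$A=q^{-D}f(q^{1/2}\xi),\qquad B=\xi^{-1}.$$
*They satisfy $A\Phi_j=q^j\Phi_j$, $B\Phi_j=\Phi_{j+1}$ and $AB=qBA$. In particular they preserve $W$, and $\Psi$ satisfies the quantum mirror curve equation $A\Psi=\Psi$.*

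The first row of the table includes $\mathbb C^3$, where $r=1$, and the resolved conifold, where $r=1-Qy$. The third and fifth rows make explicit the operators whose computation is omitted in [TN2].

By (a), the normalized amplitudes are rational in the $Q_n$. They can therefore be specialized to any complex $Q_n$ for which no factor of $r$ has a zero or pole on $q^{\mathbb Z}$. The proof of (b) and (c) then applies verbatim with $\mathbb K=\mathbb C$.

## 3. Tools

We use the following standard facts [M, Ch. I, §§3–5]. First,
$$\begin{gathered}
\sum_\eta s_{\lambda/\eta}[X]s_\eta[Y]=s_\lambda[X+Y],\qquad
\sum_\mu s_{\mu/\eta}[X]s_\mu[Y]=\Omega[XY]\,s_\eta[Y],\\
s_{\lambda'/\eta'}[X]=(-1)^{|\lambda|-|\eta|}s_{\lambda/\eta}[-X].
\end{gathered}\tag{4}$$
Next, the hook-content formula gives, for $a$ and $b$ monomials or zero,
$$s_\lambda[(a-b)u]=\langle a-by\rangle_\lambda\,s_\lambda[u].\tag{5}$$
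Finally, with $\Delta(x)=\prod_{i<j\le n}(x_i-x_j)$, we use the Jacobi–Trudi formula, the bialternant formula and Cauchy's determinant:
$$s_\lambda=\det\big(s_{(\lambda_i-i+j)}\big),\qquad \Delta(x)\,s_\lambda(x_1,\dots,x_n)=\det\big(x_i^{\lambda_j+n-j}\big),$$
$$\det\Big(\frac1{1-x_iz_j}\Big)=\frac{\Delta(x)\Delta(z)}{\prod_{i,j}(1-x_iz_j)} .$$

Summing a geometric series in each row gives $u(u_\lambda-u)=\sum_{(i,j)\in\lambda}q^{i-j}$. Hence also $u(u_{\lambda'}-u)=\sum_{(i,j)\in\lambda}q^{j-i}$. Therefore
$$\Omega[-Qu(u_{\lambda'}-u)]=\langle1-Qy\rangle_\lambda,\qquad \Omega[-Qu(u_\lambda-u)]=\langle1-Q/y\rangle_\lambda.\tag{6}$$
Summing $q^{j-i}$ along the rows of $\lambda$ and dividing by $u$ also gives
$$u_{\lambda'}-u=\sum_i q^{1/2-i}(1-q^{\lambda_i}).\tag{7}$$

Define
$$T_{\lambda\mu}(U,V;Q)=\sum_\eta Q^{|\eta|}\,s_{\lambda/\eta}[U]\,s_{\mu/\eta}[V].$$
Then $T_{\lambda\varnothing}=s_\lambda[U]$ and $T_{\varnothing\mu}=s_\mu[V]$, and transposing the matrix $T$ exchanges $U$ and $V$. The first two identities of (4) give the **summation rule**
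$$\sum_\mu T_{\lambda\mu}(U,V;Q)\,s_\mu[Y]=\Omega[VY]\;s_\lambda[U+QY].\tag{8}$$

## 4. Proof of (a) for strips

Put $(U_n,V_n)=(u_{\beta_n},u_{\beta_n'})$ if $\sigma_n=1$, and $(U_n,V_n)=(-u_{\beta_n'},-u_{\beta_n})$ if $\sigma_n=-1$. By the last identity of (4), in both cases
$$C^{(n)}=\sigma_n^{|\gamma_{n-1}|+|\gamma_n|}\,q^{((\sigma_n-1)\kappa(\gamma_{n-1})+(\sigma_n+1)\kappa(\gamma_n))/4}\,s_{\beta_n'}[u]\;T_{\gamma_{n-1}\gamma_n}(U_n,V_n;1).$$
On each internal edge, these signs and powers of $q$ cancel those in (1). Thus
$$Z^{\alpha_0\alpha_N}_{\beta_1\cdots\beta_N}=\big\langle\sigma_1y^{(\sigma_1-1)/2}\big\rangle_{\gamma_0}\big\langle\sigma_Ny^{(\sigma_N+1)/2}\big\rangle_{\gamma_N}\ S_{\gamma_0\gamma_N}\prod_n s_{\beta_n'}[u],\tag{9}$$
where
$$S_{\gamma_0\gamma_N}=\sum_{\gamma_1,\dots,\gamma_{N-1}}\ \prod_{n=1}^NT_{\gamma_{n-1}\gamma_n}(U_n,V_n;1)\prod_{n=1}^{N-1}Q_n^{|\gamma_n|}.$$

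If $\gamma_N=\varnothing$, sum from right to left. The sum over $\gamma_m$ is (8) with $Y=\sum_{n>m}Q_{mn}U_n$. If $\gamma_0=\varnothing$, sum from left to right using the transpose of (8). We obtain
$$\begin{gathered}
S_{\gamma\varnothing}=\Theta\, s_\gamma\Big[\sum_nQ_{1n}U_n\Big],\qquad S_{\varnothing\gamma}=\Theta\, s_\gamma\Big[\sum_nQ_{nN}V_n\Big],\\
\Theta=\Omega\Big[\sum_{m<n}Q_{mn}V_mU_n\Big].
\end{gathered}\tag{10}$$

An empty vertical leg has $U_m=V_m=\sigma_mu$. The first three rows of the table now follow from (9) and (10).

- **Vertical leg.** If $\beta_n=\lambda'$, then $(U_n,V_n)$ is $(u_{\lambda'},u_\lambda)$ or $(-u_\lambda,-u_{\lambda'})$, according as $\sigma_n=1$ or $-1$. By (6), $\Theta$ equals $\langle R_n\rangle_\lambda$ times its value at $\lambda=\varnothing$. The remaining factor is $s_\lambda[u]$.
- **Left end.** Take $\gamma_0=\lambda$.
- **Right end.** Take $\gamma_N=\lambda'$, and use $\langle y\rangle_{\lambda'}=\langle1/y\rangle_\lambda$ and $s_{\lambda'}[X]=(-1)^{|\lambda|}s_\lambda[-X]$. ∎

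## 5. Proof of (a) for the closed topological vertex

The sum (2) runs over a vertical leg, so $\mu$ appears inside $\Theta$ and rule (8) does not apply directly. The next lemma puts the summand into the required form.

**Lemma.** *Let $w=(1-Q)u$. Then*
$$s_\lambda[u]\,s_\mu[-u]\;\Omega\big[Q(u^2-u_{\lambda'}u_\mu)\big]=T_{\lambda\mu}(w,-w;Q).$$

*Proof.* Write $T_{\lambda\mu}$ for the right side. By (8) and (4), its generating function is
$$M(X,Y):=\sum_{\lambda,\mu}T_{\lambda\mu}\,s_\lambda[X]s_\mu[Y]=\Omega[wX-wY+QXY].$$

*Step 1: single variables.* Write $M(x,z)=\sum_{l,m\ge0} M_{lm}x^lz^m$, and put $a=q^{1/2}x$ and $b=q^{-1/2}z$. Since $(1-q)u=q^{1/2}$,
$$\frac{M(qx,z/q)}{M(x,z)}=\Omega[-(1-Q)(a+b)]=\frac{(1-a)(1-b)}{(1-Qa)(1-Qb)} .$$
Now $(1-Qa)(1-Qb)-Q(1-a)(1-b)=(1-Q)(1-Qxz)$. Therefore
$$M(x,z)-Q\,M(qx,z/q)=(1-Q)\,\frac{\Omega[wx]}{1-Qa}\cdot\frac{\Omega[-wz]}{1-Qb}.$$
The right side is a series in $x$ times a series in $z$. So there are $c_l$ and $d_m$ with
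$$M_{lm}=\frac{c_l\,d_m}{1-Qq^{\,l-m}} .\tag{11}$$

*Step 2: minors.* Fix $n$, and let $X=x_1+\dots+x_n$ and $Y=z_1+\dots+z_n$. Cauchy's determinant gives
$$\det\big(M(x_i,z_j)\big)=Q^{\binom n2}\Delta(x)\Delta(z)\,M(X,Y).$$
For $\lambda,\mu$ of length at most $n$, put $l_i=\lambda_i+n-i$ and $m_j=\mu_j+n-j$. Take the coefficient of $\prod_i x_i^{l_i}z_i^{m_i}$. By the bialternant formula,
$$\det(M_{l_im_j})=Q^{\binom n2}\,T_{\lambda\mu}.$$
By (11), the left side is again a Cauchy determinant, up to row and column factors. Hence
$$T_{\lambda\mu}=c(\lambda)\,d(\mu)\;\Omega\Big[Q\sum_{i,j\le n}q^{\lambda_i-\mu_j+j-i}\Big],$$
where $c(\lambda)$ does not depend on $\mu$, and $d(\mu)$ does not depend on $\lambda$.

*Step 3: normalization.* The products $T_{\lambda\mu}T_{\varnothing\varnothing}$ and $T_{\lambda\varnothing}T_{\varnothing\mu}$ contain the same factors $c$ and $d$, so we need not compute these factors. Since $T_{\varnothing\varnothing}=1$,
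$$\begin{aligned}
T_{\lambda\mu}&=T_{\lambda\varnothing}\,T_{\varnothing\mu}\;\Omega\Big[Q\sum_{i,j}(q^{\lambda_i}-1)(q^{-\mu_j}-1)q^{j-i}\Big]\\
&=s_\lambda[w]\,s_\mu[-w]\;\Omega\big[-Q(u_{\lambda'}-u)(u_\mu-u)\big],
\end{aligned}$$
where the second line uses (7). By (5) and (6),
$$s_\lambda[w]=s_\lambda[u]\,\Omega[-Qu(u_{\lambda'}-u)],\qquad s_\mu[-w]=s_\mu[-u]\,\Omega[-Qu(u_\mu-u)].$$
The three arguments of $\Omega$ add up to $Q(u^2-u_{\lambda'}u_\mu)$. ∎

Now insert (9) and (10) into (2). For the strip $(-,+,-)$ with vertical legs $(\lambda',\mu,\nu')$ we have
$$V_1=-u_{\lambda'},\qquad U_2=u_\mu,\qquad V_2=u_{\mu'},\qquad U_3=-u_\nu .$$
Also $C_{\mu'\varnothing\varnothing}=s_\mu[u]$ by definition, and $(-1)^{|\mu|}s_{\mu'}[u]=s_\mu[-u]$. Therefore
$$Z^{\rm ctv}_{\lambda'\nu'}=\Omega[Q_1Q_2u_{\lambda'}u_\nu]\sum_\mu Q_3^{|\mu|}\Big(s_\lambda[u]s_\mu[-u]\,\Omega[-Q_1u_{\lambda'}u_\mu]\Big)\Big(s_\mu[u]s_\nu[u]\,\Omega[-Q_2u_{\mu'}u_\nu]\Big).$$
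By (5), $s_\nu[u]=\langle-1/y\rangle_\nu\,s_\nu[-u]$, so the lemma applies to both parentheses. With $w_i=(1-Q_i)u$, it gives
$$\begin{aligned}
Z^{\rm ctv}_{\lambda'\nu'}={}&\langle-1/y\rangle_\nu\;\Omega\big[Q_1Q_2u_{\lambda'}u_\nu-(Q_1+Q_2)u^2\big]\\
&\times\sum_\mu T_{\lambda\mu}(w_1,-w_1;Q_1)\,Q_3^{|\mu|}\,T_{\mu\nu}(w_2,-w_2;Q_2).
\end{aligned}\tag{12}$$

If $\nu=\varnothing$, the sum is (8) with $Y=Q_3w_2$. If $\lambda=\varnothing$, it is the transpose of (8) with $Y=-Q_3w_1$. In both cases (8) produces the constant $\Omega[-Q_3w_1w_2]$. Dividing by $Z^{\rm ctv}_{\varnothing\varnothing}$ and using (6), we get
$$\frac{Z^{\rm ctv}_{\lambda'\varnothing}}{Z^{\rm ctv}_{\varnothing\varnothing}}=\frac{s_\lambda[w_1+Q_1Q_3w_2]}{\langle1-Q_1Q_2y\rangle_\lambda},\qquad
\frac{Z^{\rm ctv}_{\varnothing\nu'}}{Z^{\rm ctv}_{\varnothing\varnothing}}=\frac{(-1)^{|\nu|}\,s_\nu[-w_2-Q_2Q_3w_1]}{\langle y-Q_1Q_2\rangle_\nu}.$$
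These are the last two rows of the table. ∎

## 6. Proof of (b) and (c)

**(b)** By definition, $\Phi_j=Gx^{-j}=\sum_kb_kh_{k-j}x^{k-j}$, which is the stated series. Its leading coefficient is $h_{-j}\ne0$, so the basis is admissible.

The series $F(x)$ is $\Omega[Pux]$ with $x$ replaced by $\epsilon x$. Hence $b_k=\epsilon^ks_{(k)}[Pu]$, where both sides are zero for $k<0$. Taking out row and column factors in (3) and applying the Jacobi–Trudi formula,
$$\pi_\lambda=\prod_i\frac{h_{\lambda_i-i+1}}{h_{1-i}}\cdot\det(b_{\lambda_i-i+j})=\langle r\rangle_\lambda\;\epsilon^{|\lambda|}s_\lambda[Pu].$$
By (a) this equals $Z_\lambda/Z_\varnothing$, so $\tau$ is the tau function of $W$. The cases $\lambda=(k)$ say that $\Phi_0=h_0\Psi$.

**(c)** We have $F(qx)=f(q^{1/2}x)F(x)$, and hence
$$F\,q^{-D}F^{-1}=q^{-D}f(q^{1/2}x),\qquad F\,x^{-1}F^{-1}=x^{-1}.$$
Conjugation by $H$ fixes $q^D$. It sends $x$ to $\xi$, because $HxH^{-1}$ maps $x^k$ to $r(q^k)x^{k+1}$. This gives the formulas for $A$ and $B$. The power series $f(q^{1/2}\xi)$ is a well-defined operator because $\xi$ raises degrees by one.

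The remaining relations are the images under $G$ of
$$q^{-D}(x^{-j})=q^jx^{-j},\qquad x^{-1}\cdot x^{-j}=x^{-j-1},\qquad q^{-D}\circ x^{-1}=q\,x^{-1}\circ q^{-D}.$$
This completes the proof of the theorem. ∎

## 7. Comparison with the formulas of Takasaki and Nakatsu

**Normalization.** Each $r$ in the table is a product of integer powers of the three factors below. The corresponding product of the listed solutions of $h_{k+1}=r(q^k)h_k$ is the normalization used in [TN2].

| Factor of $r$ | Factor of $h_k$ |
|---|---|
| $1-Qy$ | $\prod_{i\ge1}(1-Qq^{i-1+k})^{-1}$ |
| $1-Q/y$ | $\prod_{i\ge1}(1-Qq^{i-k})$ |
| $1/y$ | $q^{-(k-1/2)^2/2}$ |

For a vertical leg, $b_k=q^{k/2}/(q;q)_k$ by Euler's identity. Parts (b) and (c) then give Theorems 3.4, 3.6, 3.9 and 4.3 of [TN2].

**Fermionic expressions.** In the notation of [TN2], put
$$g=\exp\Big(\sum_{k\in\mathbb Z}\log h_k\,{:}\psi_{-k}\psi^*_k{:}\Big)\exp\Big(\sum_{k\ge1}\frac{\epsilon^kp_k[Pu]}kJ_{-k}\Big).$$
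The second factor sends $|0\rangle$ to $\sum_\lambda\epsilon^{|\lambda|}s_\lambda[Pu]\,|\lambda\rangle$. The first multiplies $|\lambda\rangle$ by $\prod_ih_{\lambda_i-i+1}/h_{1-i}=\langle r\rangle_\lambda$. So (a) says exactly that $\tau=\langle0|\Gamma_+(\mathbf x)\,g|0\rangle$. These are the expressions in Theorems 3.2, 3.7 and 4.1 of [TN2]. For the third and fifth rows they appear in the equivalent form of Remarks 3.8 and 4.2 there.

**Mirror curves.** Write $f=f_+/f_-$, separating the factors with $e_a=1$ from those with $e_a=-1$. Then $A\Psi=\Psi$ is equivalent to $L\Psi=0$, where
$$L=f_+(q^{1/2}\xi)-f_-(q^{1/2}\xi)\,q^D .$$
For a vertical leg, $L=1-q^{1/2}xR_n(q^D)-q^D$, as in [TN2, §3.3].

For the first leg of the closed vertex, put $E_k=1-Q_1Q_2q^{D-k}$. These operators are invertible, and $E_1\xi=\xi E_0=x$. Expanding $L$ gives the equivalent equation $\hat K\Psi=0$, where
$$\hat K=E_1L=E_1(1-q^D)-q^{1/2}x\big(1+Q_1Q_3-Q_1(1+Q_2Q_3)q^D\big)+qQ_1Q_3x^2 .$$
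Since $E_2x=xE_1$, for scalars $a,b$ we also have
$$E_2E_1(1-a\xi)(1-b\xi)=E_2E_1-(a+b)E_2x+abx^2=(E_2-ax)(E_1-bx).$$
Applied to both terms of $L$, this shows that $E_2\hat K$ is the operator $\hat H$ of [TN2, §4.3]. So $\hat K$ is the quantum mirror curve given there.

**Two stacks of branes.** Formula (12) also contains the result imported in [TN2] from [TN1]. Multiplying by $s_\mu[Y]$ and summing over $\mu$ with (8) shows that
$$\sum_\gamma T_{\lambda\gamma}(u,u;1)\,Q^{|\gamma|}\,T_{\gamma\mu}(-u,-u;1)=\Omega[-Qu^2]\,T_{\lambda\mu}(w,-w;Q).$$
Hence (12) reads
$$Z^{\rm ctv}_{\lambda'\nu'}=q^{-\kappa(\nu)/2}\,\Omega[Q_1Q_2u_{\lambda'}u_\nu]\;Z^{\lambda'\nu}_{\varnothing\varnothing\varnothing\varnothing},$$
where the last amplitude is that of the strip $(+,-,+,-)$ with parameters $Q_1,Q_3,Q_2$. This is [TN1, Theorem 1].
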